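\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{str}[thm]{Strategy}

\begin{document}

\title[A Short Proof for the Waiter-Client Triangle-Factor Game]{A Short Proof of the Lower Bound in the Waiter-Client Triangle-Factor Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two players, Waiter and Client, divide the edges of $K_n$ between them, where $n$ is a multiple of $3$. In every round Waiter offers two unclaimed edges, of which Client takes one and Waiter receives the other. Waiter's goal is to make a triangle-factor appear in Client's graph as early as she can.

Dvo\v{r}\'ak showed that she needs at least $\frac{7}{6}n$ rounds, which matches an upper bound of Clemens et al.\ up to an $o(n)$ term. We give a proof of his theorem that takes less than a page. Client maintains a triangle-free set of edges, putting three edges aside whenever he cannot extend it, and the bound follows by counting these triples.
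\end{abstract}

\maketitle

\section{Introduction}

In a \textit{positional game}, two players compete for the elements of a finite board $X$, and the outcome is decided by a family $\mathcal{F}$ of subsets of $X$, the winning sets. The subject goes back to Hales and Jewett \cite{HJ} and to Erd\H{o}s and Selfridge \cite{ES}; see \cite{HKSS} for an introduction. The best known examples are the \textit{Maker-Breaker games}, where the players claim elements in turn and Maker tries to occupy a winning set.

This note concerns the unbiased \textit{Waiter-Client games}, introduced by Beck \cite{Beck} as Picker-Chooser games. Here a round consists of Waiter offering two unclaimed elements and Client taking one of them, the other going to Waiter. Waiter wins as soon as Client owns all of some winning set. If she has a winning strategy, we write $\tau_{WC}(\mathcal{F},1)$ for the least number of rounds within which she can guarantee a win.

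In the \textit{triangle-factor game}, the board is $E(K_n)$ with $3 \mid n$, and the family $\mathcal{F}_{n,K_3-\text{fac}}$ consists of the edge sets of all unions of $\frac{n}{3}$ vertex-disjoint triangles. The first estimates for its length are due to Clemens, Gupta, Hamann, Haupt, Mikala\v{c}ki and Mogge.

\begin{thm}[Clemens et al.\ \cite{CGHHMM}]\label{earlier}
For all sufficiently large multiples $n$ of $3$,
$$\frac{13}{12}n \leq \tau_{WC}(\mathcal{F}_{n,K_3-\text{fac}},1) \leq \frac{7}{6}n+o(n).$$
\end{thm}

They conjectured that the upper bound is the truth. For the Maker-Breaker version, a lower bound of $\frac{7}{6}n$ had been observed by Szab\'o (see \cite{FHK}). The conjecture was settled by Dvo\v{r}\'ak, and our purpose is to give a simpler proof of his result.

\begin{thm}[Dvo\v{r}\'ak \cite{D1}]\label{main}
Let $n$ be any multiple of $3$ for which Waiter wins the unbiased triangle-factor game on $K_n$. Then
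$$\tau_{WC}(\mathcal{F}_{n,K_3-\text{fac}},1) \geq \frac{7}{6}n.$$
\end{thm}

The proof in \cite{D1} describes the sparsest connected graphs that have a triangle-factor, and then follows the components of Client's graph as they merge. Its main step shows that a component about to become such a graph cannot be a union of components that were in the same situation earlier.

We keep the general plan of \cite{D1}: Client declines a dangerous edge unless both offered edges are dangerous, in which case he profits from the edge that Waiter receives. Our bookkeeping is also related to that of \cite{CGHHMM}, where Client marks certain vertices during play. The new point is that Client judges danger only against a triangle-free set of \textit{edges}, and removes edges from this set as soon as he has profited from them. No edge can then be counted twice, and components need not be considered at all. We use no earlier results.

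Section \ref{triples} contains the one definition we need and the counting argument. In Section \ref{proof} we give Client's strategy and deduce Theorem \ref{main}.

\section{Spoiled triples in the graph of Client}\label{triples}

\begin{defin}
A set of three edges of Client's graph is a \textit{spoiled triple} if it includes two edges $xy$ and $yz$ such that $xz$ belongs to Waiter. The third edge is arbitrary.
\end{defin}

Since claimed edges never change hands, a spoiled triple stays spoiled for the rest of the game.

\begin{obs}\label{count}
Suppose that the edges of Client's graph $G$ can be partitioned into a triangle-free set $R$ and some spoiled triples. If $G$ contains $m$ vertex-disjoint triangles, then $|E(G)| \geq \frac{7}{2}m$.
\end{obs}

\begin{proof}
Let $s$ be the number of triples, and let $F$ be the set of the $3m$ edges of the $m$ triangles. Every spoiled triple has an edge outside $F$. Indeed, if its edges $xy$ and $yz$ both lay in $F$, they would lie in the same triangle, as the triangles are vertex-disjoint. This would put Waiter's edge $xz$ in $G$.

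It follows that $|E(G)| \geq 3m+s$, and also that the triples together contain at most $2s$ edges of $F$. But $R$ is triangle-free, so each of the $m$ triangles has an edge in one of the triples. Hence $m \leq 2s$, and
\[
|E(G)| \geq 3m+s \geq \frac{7}{2}m. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

It remains for Client to maintain a partition as in Observation \ref{count}.

\begin{str}\label{strategy}
Client keeps a triangle-free set $R$ of his edges, starting from $R=\emptyset$. When offered two edges $e$ and $f$, he responds as follows.
\begin{itemize}
    \item If one of them can be added to $R$ without creating a triangle, he takes such an edge and adds it to $R$.
    \item Otherwise, $f=xz$ forms a triangle with two edges $xy,yz \in R$. He takes $e$, without adding it to $R$. He then removes $xy$ and $yz$ from $R$, and puts the triple $\{e,xy,yz\}$ aside.
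\end{itemize}
\end{str}

\begin{prop}\label{invariant}
If Client follows Strategy \ref{strategy}, then after every round $R$ is triangle-free, the triples put aside are spoiled, and together with $R$ they partition the edges of Client's graph.
\end{prop}

\begin{proof}
This holds before the first round, and it is clearly preserved in the first case of the strategy. In the second case $R$ only shrinks. The new triple consists of Client's new edge and the two edges that leave $R$, so we still have a partition. This triple is spoiled because $f=xz$ goes to Waiter.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let Client follow Strategy \ref{strategy}, and suppose that Waiter wins in round $T$. Client's graph then has exactly $T$ edges and contains $\frac{n}{3}$ vertex-disjoint triangles. By Proposition \ref{invariant}, Observation \ref{count} applies, and gives $T \geq \frac{7}{2}\cdot\frac{n}{3}=\frac{7}{6}n$.
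\end{proof}

The argument does not require the board to be complete or the triangles to cover every vertex. It shows that on any graph, and for all $m$ simultaneously, Strategy \ref{strategy} prevents Waiter from forcing $m$ vertex-disjoint triangles in fewer than $\frac{7}{2}m$ rounds. For the $K_k$-factor game with $k$ large, Dvo\v{r}\'ak \cite{D2} proved that the length lies between $2^{k/3-o(k)}n$ and $2^k\frac{n}{k}+C(k)$, where $C(k)$ depends only on $k$. It would be interesting to know whether a similar way of putting edges aside gives a sharp bound for $k=4$.

\end{document}
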